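# Lexicographic and Expregular List Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expregular functions are the string-to-string functions defined by MSO set interpretations. We study which basic functions and combinators are needed to generate them. Our main result is that composition and map do not suffice, no matter which finite set of Hennie machines is added to the regular list functions. In particular, the lexicographic transductions are a proper subclass of the expregular functions, as suspected by Filiot, Lhote and Reynier. The same method gives an automatic ω-word that is not $k$-lexicographic, in the sense of Bárány, for any $k$. We also show that one further combinator, which slides windows along a factorisation of bounded depth, is enough to generate all expregular functions.

## 1 Introduction

Descriptions of transducers by simple building blocks go back to the Krohn–Rhodes theorem. For the regular functions, i.e. those computed by two-way transducers [10], such descriptions were given by Alur, Freilich and Raghothaman [1], and by Bojańczyk, Daviaud and Krishna [4]. The latter start from a few operations on lists and close them under combinators, chiefly composition and map. They prove completeness by arranging a computation into a factorisation of bounded depth [15], and treating homogeneous lists of factors with windows of bounded size. Similar descriptions are now known for polyregular functions [3], for trees [5] and for infinite words [6].

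This paper takes the approach of [4] to functions of exponential growth, where two classes have been proposed. The *expregular functions* are those defined by MSO set interpretations [9]. Colcombet, Lhote and Ohlmann [8] recently characterised them by branching Hennie machines. The *lexicographic transductions* of Filiot, Lhote and Reynier [11] are obtained by nesting one combinator, which runs through all annotations of the input in lexicographic order. They are expregular, and they include the polyregular functions. Whether the two classes coincide was left open in [11, §7], where the inclusion is suspected to be strict; the question is recalled in [8, §1].

Our first contribution is to prove that the inclusion is strict. This is a special case of our main result, Theorem 11, which also rules out the natural repairs. One may allow regular functions between the rounds of annotation, add the map combinator, and add any finite set of Hennie machines as basic functions. Some expregular function will still be missing.

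The second contribution identifies the missing kind of iteration. In [4], a factorisation is computed first and processed afterwards. In the exponential setting the factorisation depends on choices made during the processing, so the two must be interleaved. We introduce a combinator that does this, and show in Theorem 9 that it yields exactly the expregular functions.

The third contribution concerns infinite words. Bárány [2] introduced the hierarchy of $k$-lexicographic ω-words and proved that their MSO theories are decidable. Decidability was extended to all automatic ω-words in [8]. To our knowledge, no automatic ω-word outside Bárány's hierarchy was known. Theorem 20 gives one.

From [4] we take the combinators. Bounded-depth factorisations with windows, which also appear in [4], give the upper bound, and a game on protocols gives the lower bound. Computing a factorisation from left to right is an idea of Colcombet [7], and our bound on its depth resembles the on-line interval colouring of Kierstead and Trotter [14]. The protocols in the lower bound are a branching variant of crossing sequences [12]. Protocols with bounded communication are used to study regular functions in [17].

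**Organisation of the paper.** Section 2 defines the classes, and Section 3 gives examples, including the separating functions. Section 4 characterises the expregular functions by combinators. Section 5 states the main result and proves the special case of lexicographic transductions. The general case is completed in Section 6. Section 7 treats automatic ω-words, and Section 8 lists open questions.

## 2 Definitions

All alphabets are finite and all functions are total.

### 2.1 Expregular functions

In an *MSO set interpretation*, the output positions are those colourings of the input positions, with a fixed finite set of colours, that satisfy a given MSO formula. Further formulas define their order and their labels. The functions defined this way are called *expregular*. We work with an equivalent machine model.

A *Hennie machine* has finitely many states, and a tape alphabet containing the input alphabet and two endmarkers $\vdash,\dashv$. Its transition function maps a state and a tape symbol to a list of *items*. An item is either an output letter, or a triple consisting of a new state, a new symbol and a head move in $\{-1,0,1\}$. Endmarkers are neither overwritten nor crossed.

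The computation on $w$ is an ordered tree. Its root is the initial configuration on ${\vdash}w{\dashv}$, with the head on $\vdash$, and the children of a configuration correspond to its items. The output is the sequence of output letters in the tree, from left to right. The machine is *$k$-visit* if, on every branch of every computation, at most $k$ configurations have the head on any given cell. We only consider machines that are $k$-visit for some $k$.

**Theorem 1** ([8]). *A function is expregular if and only if it is computed by a Hennie machine. Expregular functions are closed under precomposition with regular functions.*

### 2.2 List functions with several results

An *enumerator* is a function $e$ that maps a word to a list of words, called its *results*. We write $\mathsf{flat}(e)$ for the string-to-string function that concatenates the results. There are two kinds of basic enumerators.

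- **Regular functions.** These have exactly one result. By [4], they are the regular list functions, with nested lists written as strings.
- **Hennie machines.** These have one result for each output letter in the computation tree. The result is the tape at that point, with the letter recorded in the cell under the head.

The combinators are those of [4], adapted to lists of results in the usual way [16].

- **Composition.** The list $(e;e')(w)$ is the concatenation of the lists $e'(v)$, for $v$ running through $e(w)$.
- **Map.** Take enumerators $e_1,\dots,e_r$ and new separators $\#_1,\dots,\#_r$. On input $w_0\#_{i_1}w_1\cdots\#_{i_n}w_n$, the results are the words $w_0\#_{i_1}v_1\cdots\#_{i_n}v_n$ with $v_t$ running through $e_{i_t}(w_t)$. The loop over $v_1$ is outermost and the loop over $v_n$ is innermost.

Since map takes several enumerators, it also covers the disjoint union and pairing combinators of [4].

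**Definition 2.** Let $\mathcal C_k$ be the smallest class of enumerators that contains the regular functions and all $k$-visit Hennie machines, and is closed under composition and map.

## 3 Examples

**Example 3 (Choice).** Let $\varphi$ map each letter to a list of letters. The enumerator $\mathsf{choice}_\varphi$ returns all words obtained by replacing every letter $a$ with an entry of $\varphi(a)$, the loop for the first position being outermost. It is a 1-visit machine followed by a regular function that cleans up the tape, so it belongs to $\mathcal C_1$.

**Example 4 (Mirror).** Define $\mathsf{mirror}(e)=\mathsf{reverse};e;\mathsf{reverse}$. Every class $\mathcal C_k$ is closed under this operation.

**Example 5 (Lexicographic transductions).** A function is *simple* if it has finitely many values, each with a regular preimage. For an ordered alphabet $b_1<\dots<b_s$, a *round* is the choice with $\varphi(a)=[(a,b_1),\dots,(a,b_s)]$, or its mirror. A *lexicographic transduction* is a function
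$$\mathsf{flat}(e_1;\dots;e_r;g),$$
where $e_1,\dots,e_r$ are rounds and $g$ is simple. In [11] all rounds have the same direction; allowing both can only enlarge the class. The enumerator above belongs to $\mathcal C_1$.

**Example 6 (Walks).** Fix $K\ge1$ and consider an input
$$w=a^{n_1}b\,a^{n_2}b\cdots a^{n_m}b\qquad(m\ge1).$$
A *walk* is a sequence of numbers from $\{1,\dots,m\}$ that starts with $1$, moves by $\pm1$ in each step, and uses every number at most $K$ times. The *code* $\langle\sigma\rangle$ of a walk $\sigma$ is its sequence of moves over $\{L,R\}$, enclosed in two bracket symbols. For a walk $\sigma$ ending in $j$, define
$$T(\sigma)=\big(\langle\sigma\rangle\;T(\sigma L)\;T(\sigma R)\big)^{n_j}.$$
Here $\sigma L$ and $\sigma R$ are the one-step extensions of $\sigma$, and $T$ is the empty word on sequences that are not walks. Let $W_K(w)$, also written $W_K(n_1,\dots,n_m)$, be the value of $T$ on the walk $(1)$. Inputs of any other form are mapped to the empty word.

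The function $W_K$ is expregular. A Hennie machine follows the walk from block to block, and records on each $b$ the directions in which the walk has left that block. On arriving in block $j$, it sweeps the block and opens a branch at each $a$. This branch has three sub-branches. The first prints $\langle\sigma\rangle$ by replaying the recorded walk, and the other two attempt the moves $L$ and $R$. Each cell is visited $O(K)$ times.

The word $W_K(n_1,\dots,n_m)$ contains $n_1$ occurrences of the code of $(1)$. Every occurrence of $\langle\sigma\rangle$ is followed by $T(\sigma L)T(\sigma R)$, which does not contain $\langle\sigma\rangle$. This gives the only other property that we need.

> $(*)$ Let $\sigma'$ be a walk that extends $\sigma$ by one step and ends in $j'$. Between any two occurrences of $\langle\sigma\rangle$ there are at least $n_{j'}$ occurrences of $\langle\sigma'\rangle$.

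## 4 Scanning functions

In this section we add a combinator and prove that it generates all expregular functions.

### 4.1 Computing factorisations on the fly

**Definition 7 (Scan).** Let $e$ be an enumerator with equal input and output alphabets, whose results have the same length as the input. Let $L$ be a regular language and $k\ge1$. On a word of length $n$, the enumerator $\mathsf{scan}_k(e,L)$ runs the following program.

```
for i = 2, ..., n-1:                          (stage i)
  for j = 1, ..., k+1:                        (level j)
    c := the k-th latest stage before i that executed level j
         (c := 1 if there are fewer than k such stages)
    replace the window [c, i+1] by a result of e on this window
    if the new window is not in L: go to the next stage
return the word
```

Each result of $e$ starts its own branch of the program, and the branches are listed in order.

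The stages that execute level $j$ cut the word into factors. These factorisations are nested, so they form a tree of bounded depth. Each call of $e$ sees the last $k$ factors of one level.

A *relabelling* is a length-preserving function in which the new letter at a position depends on the old letter, and on the images of the prefix and the suffix under a homomorphism into a finite monoid. In other words, it is a letter-to-letter rational function.

**Definition 8.** The *scanning functions* are the smallest class of enumerators that contains the relabellings and the choices, and is closed under composition, mirror and scan.

**Theorem 9.** *A function is expregular if and only if it equals $\mathsf{flat}(r;e;g)$ for some regular functions $r,g$ and some scanning function $e$.*

**Proof of the right-to-left implication.** We show by induction that a Hennie machine can execute each scanning function in place, on a factor with marked ends, with boundedly many visits per cell.

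A relabelling or a choice takes a bounded number of sweeps. Composition and mirror are immediate. For a scan, the machine records on an extra track which levels each stage has executed, and finds $c$ by walking left. A cell $y$ can belong to a window of level $j$ only at stage $y-1$, at stage $y$, and at the next $k$ stages that execute level $j$. It therefore belongs to at most $(k+1)(k+2)$ windows, each of which costs boundedly many visits.

After executing $e$, each branch runs a two-way transducer for $g$. Theorem 1 takes care of $r$. ∎

### 4.2 Simulating a Hennie machine

We now prove the left-to-right implication. Fix a $k$-visit machine. We write a configuration as a word, padded with one dummy cell at each end. Each cell stores its symbol and its *fuel*, which is $k$ minus the number of transitions already made from that cell. One cell stores the head and the state. An output item removes the head and writes its letter in that cell. The head is never on a cell with fuel $0$.

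Let $x$ be a factor of a reachable configuration, and let $f\in\{0,\dots,k\}$. We call $x$ *$f$-live* if it contains the head, on a cell that has fuel at most $f$ and is neither first nor last in $x$. Let $\mathsf{run}_f(x)$ be the list obtained by developing the computation tree from $x$, stopping each branch at the first word that is not $f$-live.

**Lemma 10.** *For each $f$, some scanning function $e_f$ agrees with $\mathsf{run}_f$ on all factors of reachable configurations.*

The lemma implies the theorem: let $r$ produce the initial configuration, let $e=e_k$, and let $g$ extract the output letter.

**Proof of Lemma 10.** We use induction on $f$, with $e_0$ the identity. Let $f\ge1$.

Making one transition, subject to a regular condition on the word, is a scanning function. Indeed, a relabelling flags the cell with the head, a choice replaces the flagged letter by its list of items, and another relabelling carries out the item. Define the following.

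- The scanning function $d$ makes one transition if the word is $f$-live and the head is on its last cell but one. In either case, it then applies $e_{f-1}$.
- The language $L$ consists of the words whose first cell carries the head and has fuel less than $f$.
- The scanning function $s$ is $\mathsf{scan}_k(d,L)$. Its counterpart $s'$ has the roles of left and right exchanged, and is defined using mirror.

Let $e_f=s;s';s;\cdots$, with $k+1$ factors. This function only makes transitions of the machine, makes them only from $f$-live words, and lists branches in the order of the computation tree. It therefore suffices to show that none of its results is $f$-live.

Follow one branch through $s$, starting from an $f$-live word with the head at position $p$. The stages before $p$ change nothing and execute only level $1$. Call stage $i$ *active* if it starts with the head at $i$ and the word is $f$-live. Thus stage $p$ is active. The *range* of an active stage $i$ is the set of positions $\le i$ that the head occupies during this stage. It is an interval ending at $i$. Different stages account for different visits, so every cell is in at most $k$ ranges. A stage *passes* level $j$ if the window is in $L$ after that level.

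*Claim. If an active stage passes level $j$, with a window that starts at $c>1$, then $j\le k$.*

We show by induction on $j$ that the range of this stage is the largest in a chain of $j$ nested ranges, belonging to different stages. This is clear for $j=1$. Let $j\ge2$, and call the stage $i$. Its range contains $[c,i]$. Since $c>1$, there are $k$ stages in $[c,i-1]$ that executed level $j$. They passed level $j-1$, and so they were active. Their ranges cannot all contain $c$, since $c$ would then be in $k+1$ ranges. Hence one of these ranges lies inside $[c+1,i]$. The stage with this range passed level $j-1$ with a window starting after $c$, and the induction hypothesis applies to it. A cell in the smallest range of the chain is visited $j$ times, which proves the claim.

By the claim, an active stage $i$ that passes all $k+1$ levels leaves the head on the first cell of the whole word. An active stage $i$ can therefore end in only three ways:

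1. the word is no longer $f$-live;
2. the head is at $i+1$, and stage $i+1$ is active;
3. the head is on a cell of fuel exactly $f$, at a position $\le i$.

In cases 1 and 3, the rest of the scan changes nothing.

The cells from which $e_f$ has made a transition form an interval, and all of them have fuel less than $f$. In case 3 the head is therefore to the left of this interval. Thus, if the word is still $f$-live after $s$, the head is to the left of the interval. Symmetrically, if it is still $f$-live after $s'$, the head is to the right of the interval. So a word that is $f$-live after $t$ scans has had the head on its initial cell at least $t$ times, and $t\le k$. ∎

## 5 The limits of composition and map

### 5.1 Main result

The next theorem shows that scan cannot be replaced by map.

**Theorem 11.** *For every $k\ge1$, the expregular function $W_{2k+1}$ is not of the form $\mathsf{flat}(e)$ with $e\in\mathcal C_k$.*

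Every finite set of Hennie machines is contained in some $\mathcal C_k$, and the enumerators of Example 5 belong to $\mathcal C_1$. We obtain the following consequences.

**Corollary 12.**

1. *The lexicographic transductions are a proper subclass of the expregular functions. The function $W_3$ is not lexicographic, even if regular functions may be applied before and between the rounds.*
2. *No finite set of Hennie machines generates the expregular functions, together with the regular list functions, under composition and map.*

A program for $W_K$ need not resemble the machine of Example 6. The first step of the proof shows that it must nevertheless be able to follow every walk.

### 5.2 Protocols

We give each block of the input to a separate party. The parties have unlimited computing power, but they exchange a bounded amount of information.

**Definition 13.** A *protocol* for parties $1,\dots,m$ is based on a finite tree whose leaves are labelled by words. Each inner node has a party as its *owner*, and is either *loud* or *silent*. Each party has:

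- a set of private states, possibly infinite;
- an initial state for every input $x\in\mathbb N$;
- for every node $\nu$ that it owns and every state $s$, a finite list $\mathrm{next}(\nu,s)$ of pairs (child of $\nu$, new state). If $\nu$ is silent, this list has length at most one.

For a node $\nu$ and states $\bar s=(s_1,\dots,s_m)$, define a word $\mathrm{out}(\nu,\bar s)$. At a leaf, it is the label. At a node owned by $i$, it is the concatenation
$$\mathrm{out}(\nu,\bar s)=\prod_{(\nu',s')\in\mathrm{next}(\nu,s_i)}\mathrm{out}\big(\nu',\bar s[i\mapsto s']\big).$$
The *output* on inputs $x_1,\dots,x_m$ is the value at the root for the initial states.

A loud node is a loop run by one party, and a silent node is an announcement. A protocol *tracks* $W_K$ if, for all inputs $x_1,\dots,x_m$, its output is $W_K(n_1,\dots,n_m)$ for some numbers $n_j\ge x_j$.

**The game.** Two players, Server and Walker, play on the tree of a protocol. Server moves a token down from the root. Walker maintains a walk, initially $(1)$, whose last entry is called the *request*. When the token is at a loud node owned by the requested party, the request is *served*. Walker must then extend his walk by one step, before Server moves on. Walker loses if no extension exists, and he wins if the token reaches a leaf.

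**Lemma 14.** *If a protocol tracks $W_K$, then Walker has no winning strategy.*

**Proof.** We may assume that every private state remembers the input it came from. A state of party $i$ is *reachable at $\nu$* if it arises from an initial state by taking, at each node owned by $i$ on the path to $\nu$, an entry that continues along this path. If all of $s_1,\dots,s_m$ are reachable at $\nu$, then $\mathrm{out}(\nu,\bar s)$ is a factor of the output on the corresponding inputs.

There are finitely many walks. Take a homomorphism $h$ into a finite monoid that recognises, for every walk $\sigma$, the words with at least two occurrences of $\langle\sigma\rangle$. Two states of a party are *equivalent at $\nu$* if exchanging one for the other never changes $h(\mathrm{out}(\nu,\bar s))$, whatever the states of the other parties.

This equivalence has finite index, by induction from the leaves. For a party that does not own $\nu$, states equivalent at all children of $\nu$ are equivalent at $\nu$. For the owner, the class of a state is determined by a function from tuples of classes of the other parties to the monoid, and there are finitely many such functions.

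We can therefore choose $N$ with the following property, for all nodes $\nu$ and all parties. If a class at $\nu$ contains a reachable state with input at least $N$, then it contains reachable states with arbitrarily large inputs. Call a state *good at $\nu$* if it is reachable at $\nu$ and its input is at least $N$.

Server maintains the following invariant, where $\nu$ is the position of the token, $\sigma$ is the walk and $j$ is the request.

> There are good states for the parties other than $j$ such that the number of occurrences of $\langle\sigma\rangle$ in $\mathrm{out}(\nu,\bar s)$ is unbounded, as $s_j$ ranges over the good states of $j$.

The invariant holds at the root, because $n_1\ge x_1$. It cannot hold at a leaf. There are three cases for preserving it.

1. *The owner of $\nu$ is some $i\ne j$.* The list $\mathrm{next}(\nu,s_i)$ is fixed, of length $p$ say. Then $\mathrm{out}(\nu,\bar s)$ is a concatenation of $p$ words, and at most $p-1$ codes are split between them. Hence the number of occurrences is unbounded for one entry of the list. Server moves to the child named by this entry.

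2. *The owner is $j$, and $\nu$ is silent.* Each state of $j$ leads to at most one child. There are finitely many children, so one of them satisfies the invariant.

3. *The owner is $j$, and $\nu$ is loud.* Walker extends $\sigma$ to a walk $\sigma'$, ending in some $j'\ne j$. Fix a good state $s_j$ for which $\mathrm{out}(\nu,\bar s)$ has two occurrences of $\langle\sigma\rangle$. Replace $s_{j'}$ by an equivalent good state with an arbitrarily large input $x$. The new word still has two occurrences of $\langle\sigma\rangle$, and it is a factor of some $W_K(n_1,\dots,n_m)$ with $n_{j'}\ge x$. By $(*)$, it has at least $x$ occurrences of $\langle\sigma'\rangle$. So the invariant holds at $\nu$ for $\sigma'$, and Server moves as in case 1.

Thus the token never reaches a leaf. ∎

### 5.3 A special case: sweeps

A protocol *has $r$ sweeps* if, on each branch, the loud nodes can be split into $r$ consecutive groups, with no party owning two nodes of the same group.

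**Lemma 15.** *No protocol with $2r$ parties and $r$ sweeps tracks $W_3$.*

**Proof.** Walker plays $1,2,1,2,\;3,4,3,4,\;\dots,\;2r-1,2r,2r-1,2r$. The two requests for $2i-1$ must be served in different groups. By induction, the second of them cannot be served before group $i+1$. For $i=r$ it is never served, so Walker wins. Apply Lemma 14. ∎

This already shows that $W_3$ is not lexicographic. Given a lexicographic transduction with $r$ rounds, let party $j$ hold $a^{x_j}b$, for $j=1,\dots,2r$. In each round the parties take turns, in the direction of the round, to loop over the annotations of their own blocks. At the end they silently announce the images of their annotated blocks in a finite monoid that recognises the simple function. This protocol has $r$ sweeps and computes the transduction.

## 6 Walker's strategy

We now prove Theorem 11 in general. Fix $k$, and let $K=2k+1$. We translate each enumerator of $\mathcal C_k$ into protocols, and show that Walker wins on them once there are enough parties.

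### 6.1 From combinators to protocols

A *distributed word* is a word cut into one or more *segments*, possibly empty, each held by some party. Its *layout* is the sequence of these parties. A layout has *width at most $c$* if, for every $y$, there are at most $c$ pairs of adjacent segments with one holder $\le y$ and the other $>y$.

For $e\in\mathcal C_k$ and a layout $\lambda$, we define a protocol $\Pi(e,\lambda)$ whose leaves are labelled by layouts. The parties start with the segments of a word $w$, distributed according to $\lambda$. The executions that reach a leaf correspond, in order, to the results of $e(w)$, and each result is distributed according to the label of its leaf. Only parties that occur in $\lambda$ own nodes or hold segments of results.

- **Regular function.** Take a deterministic two-way transducer with $q$ states. The endmarkers are attached to the first and last segments. The holder of the current segment runs the transducer until it halts or leaves the segment, and keeps the output as a new segment. It then announces how the run continues, i.e. the state and direction, or termination. All nodes are silent. Each boundary between segments is crossed at most $2q$ times, and the tree includes only branches that respect this bound.

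- **Hennie machine.** We proceed in the same way, but with loud nodes. The holder of the current segment loops over the partial branches that end by leaving the segment or by producing an output letter. The segments are rewritten in place, so the layout does not change. Each boundary is crossed at most $2k$ times, and again the tree includes only such branches.

- **Composition $e;e'$.** At each leaf of $\Pi(e,\lambda)$, with label $\lambda'$, attach $\Pi(e',\lambda')$.

- **Map.** For each segment, its holder silently announces the last separator in it, or that there is none. A segment with separators is then cut into three, so that the middle part runs from its first separator to its last. This does not change the width. The word now consists of *pieces* of two kinds: middle parts, and the maximal sequences of other segments. Each piece of the second kind is one of the blocks $w_t$. The pieces are processed from left to right. A middle part takes one loud node, at which its holder loops over the results for the blocks inside it. A block $w_t$ with $t\ge1$ is processed by the protocol for $e_{i_t}$, and $w_0$ is left alone.

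**Lemma 16.** *For every $e\in\mathcal C_k$ and $c$ there is $c'$, independent of the number of parties, such that if $\lambda$ has width at most $c$, then all labels of leaves in $\Pi(e,\lambda)$ have width at most $c'$.*

**Proof.** For a regular function, adjacent new segments correspond to a crossing of an old boundary, so $c'=2qc$ works. Hennie machines and composition are immediate.

For map, let $c''\ge c$ be a bound for all the enumerators $e_i$, and fix $y$. At most $c$ pieces have holders on both sides of $y$, and each contributes at most $c''$ pairs to the new layout. The other pieces contribute none. A junction between two pieces contributes only if it did so before, or if it touches one of these $c$ pieces. Hence $c'=cc''+3c$ works. ∎

### 6.2 Homogeneous intervals

Consider a layout divided into pieces, and an interval of parties $J=[x,y]$ with $x<y$. A segment is *$J$-low* if its holder is $\le x$, and *$J$-high* if its holder is $\ge y$. After deleting all other segments, the layout splits into maximal sequences of $J$-low segments and of $J$-high segments. We call these the *$J$-runs*. A piece *spans* $J$ if it contains both a $J$-low and a $J$-high segment.

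The following lemma finds a list of intervals that all see the layout in the same way.

**Lemma 17.** *Let $N,\ell\ge2$, and consider a layout of width at most $c$, divided into pieces. In every interval of $\ell N^{2c+2}$ parties one can find disjoint intervals $J_1<\dots<J_N$, each of length at least $\ell$, with the following property. There are at most $c+1$ segments, called landmarks, and at most $c$ pieces, called long, such that for every $i$:*

1. *every $J_i$-run contains a landmark;*
2. *every piece that spans $J_i$ is long.*

**Proof.** For any $J$, there are at most $c+1$ runs and at most $c$ spanning pieces. Let $\mu(J)\le2c+1$ be the sum of these two numbers.

Suppose that $J\subseteq I$. Every piece that spans $I$ also spans $J$. Moreover, sending an $I$-run to the $J$-run that contains its first segment is injective, because consecutive $I$-runs are of different kinds. Hence $\mu(J)\ge\mu(I)$. If equality holds, then the spanning pieces are the same and the injection is a bijection.

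Let $I$ be the given interval, and divide it into $N$ equal parts. If some part has a larger value of $\mu$, then replace $I$ by that part and repeat. This happens at most $2c+1$ times. We end with an interval $I$ whose parts $J_1,\dots,J_N$ have length at least $\ell$ and satisfy $\mu(J_i)=\mu(I)$. The landmarks are the first segments of the $I$-runs, and the long pieces are those that span $I$. ∎

### 6.3 Exhausting a protocol

A party is *fresh* if it is larger than all entries of the current walk. To *attack* an interval $J=[x,y]$ of fresh parties, Walker walks right to $y$, back to $x$, right to $y$, and so on, crossing $J$ exactly $K$ times. As $K$ is odd, he finishes at $y$. The attack is *completed* when all of its requests have been served. He may *abandon* an attack at any time, by walking right from then on.

Walker will only ever walk right, with interruptions for attacks on disjoint intervals. Such a play uses each party at most $K$ times, so it is a walk.

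**Lemma 18.** *For every $e\in\mathcal C_k$ and $c$ there is a number $M$, independent of the number of parties, with the following property. Suppose that $\lambda$ has width at most $c$, the token is anywhere in $\Pi(e,\lambda)$, and $I$ is an interval of $M$ fresh parties. By abandoning his current attack and attacking only subintervals of $I$, Walker can force the token to a leaf of $\Pi(e,\lambda)$ without requesting any party beyond $I$.*

**Proof.** We use induction on $e$.

*Regular function.* There are no loud nodes, so no request is served.

*Composition $e;e'$.* Split $I$ into two intervals. Walker uses the first for $e$, unless the token has already left that part of the tree. He uses the second for $e'$, with the width bound given by Lemma 16.

*Hennie machine.* Apply Lemma 17 inside $I$, with a single piece, $\ell=2$ and $N=2k(c+1)+1$. Walker attacks $J_1,J_2,\dots$ in turn.

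Suppose that the attack on $J=[x,y]$ is completed. Then the head of the machine has been in $K+1$ segments held alternately by $x$ and $y$. These are alternately $J$-low and $J$-high. If they all belonged to two adjacent $J$-runs, then a boundary between these runs would have been crossed $K>2k$ times, which is impossible. So an entire $J$-run lies strictly between two of these segments. The head has therefore passed over a landmark during this attack.

Each landmark can be passed over at most $2k$ times. Hence at most $2k(c+1)$ attacks are completed, and the token reaches a leaf before Walker goes beyond $J_N$.

*Map.* No request is served during the initial announcements, so we may assume that the pieces are known. Apply Lemma 17 inside $I$, with $N=3c+2$ and with $\ell\ge2$ at least as large as the numbers $M$ for $c$ and each $e_i$.

Walker uses the intervals $J_1,J_2,\dots$ in order. Whenever the token is in the protocol of a long piece, he abandons his current attack. He then uses the next interval, and the induction hypothesis, to force the token out of that piece. At all other times he attacks the next interval. Each piece is processed only once, so long pieces cost him at most $2c$ intervals in total.

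It remains to bound the number of the other attacks that are completed. In such an attack, on $J=[x,y]$, the requests $x,y,x$ are served while pieces $P_0,P_1,P_2$ are being processed, and none of these is long. The pieces $P_0$ and $P_2$ contain segments held by $x$, and $P_1$ contains a segment held by $y$. None of them spans $J$. So $P_0$ and $P_2$ contain no $J$-high segments, and the three pieces are distinct and appear in this order.

It follows that an entire $J$-high run lies strictly between $P_0$ and $P_2$. Thus a landmark lies strictly between the pieces processed at the beginning and at the end of the attack. Pieces are processed from left to right, so different completed attacks yield different landmarks. Hence at most $c+1$ attacks are completed. Counting one last unfinished attack, $3c+2$ intervals suffice. ∎

**Proof of Theorem 11.** Suppose that $W_K=\mathsf{flat}(e)$ with $e\in\mathcal C_k$. We may assume that every result of $e$ is a single letter. Indeed, we can compose $e$ with the 1-visit machine that outputs each letter of its input, followed by the regular function that extracts this letter.

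Let $M$ be given by Lemma 18 for $e$ and $c=1$, and let $m=M+1$. Party $j$ holds $a^{x_j}b$, so the layout is $\lambda=(1,\dots,m)$, which has width at most $1$. Extend $\Pi(e,\lambda)$ by silent nodes at which the resulting letter is announced, and label the new leaves by that letter. This protocol outputs $W_K(x_1,\dots,x_m)$, so it tracks $W_K$. However, Walker wins by Lemma 18 with $I=[2,m]$. This contradicts Lemma 14. ∎

## 7 Automatic ω-words

An ω-word is *automatic* if its positions can be represented by the words of a regular language so that the labels are regular properties, and the order is recognised by an automaton reading two words in parallel. Every relation that is first-order definable in the ω-word is then recognised in the same way [13].

**Definition 19.** An automatic ω-word is *$k$-lexicographic* if it has such a representation by words with $k$ tracks, ordered first by length, then lexicographically by the first track, then by the second track, and so on.

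Bárány [2] interleaves the $k$ tracks instead of stacking them. Grouping letters into blocks of $k$ turns his presentations into ours, with one extra track that accounts for the length modulo $k$.

Let $w_1,w_2,\dots$ list the words of $(a^*b)^+$, first by length and then lexicographically. Using two new letters, define
$$\alpha=\#\,w_1\diamond W_3(w_1)\;\#\,w_2\diamond W_3(w_2)\cdots.$$

**Theorem 20.** *The ω-word $\alpha$ is automatic, but it is not $k$-lexicographic for any $k$.*

**Proof.** The function $w\mapsto\#w\diamond W_3(w)$ is computed by a Hennie machine, so it is defined by an MSO set interpretation. A position of $\alpha$ can thus be represented by a word $w_i$ together with a colouring. Positions are compared first by $w_i$ and then by the order of the interpretation. This representation is automatic.

Suppose that $\alpha$ also has a $k$-lexicographic representation. Put $r=k+1$ and $m=2r$. We construct a protocol that contradicts Lemma 15. The difficulty is that we do not know how this representation stores the words $w_i$.

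Let $D$ be the regular set of those positions labelled $\#$ whose word $w_i$ has exactly $m$ letters $b$. For $u\in D$, write this word as $a^{n_1(u)}b\cdots a^{n_m(u)}b$. The relation "$v$ lies between $u$ and the next $\#$" is automatic, and each $u$ is related to finitely many $v$. By pumping, there is a constant $C$ such that $|u|\le|v|\le|u|+C$ for all such pairs.

*Finding the parties.* The number $n_j(u)$ counts the words $v$ related to $u$ by an automatic relation. Counting runs of a deterministic automaton for this relation gives
$$n_j(u)=\iota_j\,A_j(u)\,\tau_j,$$
where $A_j$ is a homomorphism into matrices over $\mathbb N$, and $\iota_j,\tau_j$ are vectors over $\mathbb N$.

Let $h$ be a homomorphism into a finite monoid that recognises $D$ and records which entries of each $A_j$ are nonzero. By finiteness, there is $B\ge1$ such that whenever $A_j(y)[p,q]>B$, this entry takes arbitrarily large values on words $y'$ with $h(y')=h(y)$. In a word $u=u_1yu_2$, call the factor $y$ *$j$-heavy* if for some $p,q$ we have
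$$(\iota_jA_j(u_1))[p]>0,\qquad A_j(y)[p,q]>B,\qquad (A_j(u_2)\tau_j)[q]>0.$$

Suppose that $u$ does not have $m$ disjoint $j$-heavy factors. By repeatedly cutting off a shortest heavy prefix, we can write $u$ as at most $m$ factors that are not $j$-heavy, separated by single letters. Expand the matrix product along this factorisation. In every nonzero term, each of these factors contributes at most $B$. So $n_j(u)$ is bounded by a constant.

Every tuple of numbers occurs as $(n_1(u),\dots,n_m(u))$. Hence some $u\in D$ has, for every $j$, a family of $m$ disjoint $j$-heavy factors. We select one factor from each family so that the selected factors are disjoint. To do so, take the factor that ends first, and discard its family together with all factors that meet it. This removes at most one factor from each other family, so the step can be carried out $m$ times.

Cut $u$ into $m$ intervals, each containing one selected factor, and give to party $j$ the interval with the $j$-heavy one. On input $x_j$, party $j$ replaces its factor by a word with the same image under $h$ whose entry $[p,q]$ is at least $x_j$. The resulting word $u'$ belongs to $D$ and satisfies $n_j(u')\ge x_j$ for all $j$.

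*The protocol.* First, the party with the rightmost interval loops over the value of $|v|-|u'|$ in $\{0,\dots,C\}$. Then, for each of the $k$ tracks, the parties take turns to loop over their parts of that track of $v$, in order of significance. The rightmost party handles the extra letters. This runs through all candidates $v$ in the order of the representation.

Finally, the parties silently simulate automata on the pair $(u',v)$. These check that $v$ is a position lying between the first $\diamond$ after $u'$ and the next $\#$, and they find its label. The leaf outputs this label if the check succeeds, and the empty word otherwise.

The output is $W_3(n_1(u'),\dots,n_m(u'))$. The protocol therefore tracks $W_3$, and it has $r$ sweeps and $2r$ parties. This contradicts Lemma 15. ∎

## 8 Conclusion

We have separated the lexicographic transductions from the expregular functions, and Bárány's hierarchy from the automatic ω-words. Composition and map, which suffice for regular functions, do not generate the expregular functions from any finite set of Hennie machines. They fail because each of them fixes its division of the word before making its choices. The scan combinator interleaves the two, and it is complete.

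Several questions remain. Our arguments apply to specific functions, and do not decide whether a given expregular function is lexicographic, or what its least visit bound is. It would also be interesting to know whether every function on which Walker fails in this way, i.e. every function admitting protocols with boundedly many sweeps, is close to being lexicographic.

Theorem 9 uses scans with arbitrary window size $k$. Can the size be fixed, at the cost of deeper nesting?

Finally, Hennie machines and set interpretations both make sense for trees, and so does the game of Section 5. We do not know which combinator should take the place of scan there.
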